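\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\mm{{\mathfrak m}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\Hred{\widetilde{\mathrm H}}
\def\Ihom{I_H^{\mathrm{hom}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\GL}{GL}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Tangent cones of shifted affine semigroup rings]{On the Betti numbers of the tangent cone of a shifted affine semigroup ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
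Herzog and Stamate proved that, after a large shift of its generators, a numerical semigroup ring has the same Betti numbers as its tangent cone. We prove this in every dimension. If $\ab$ is a finite sequence in $\ZZ^n$, then for all but finitely many $v\in\ZZ^n$ the semigroup ring generated by $\ab+v$, its tangent cone and its projective closure have the same multigraded Betti numbers. Our bound for the shift is linear in the normalized volume of $\ab$, and it is optimal up to a factor depending only on the dimension.

For numerical semigroups with given width and number of generators we determine the exact multiplicity from which on the Betti numbers agree, and the exact multiplicity from which on the tangent cone is Cohen--Macaulay.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\ab=a_1,\dots,a_r$ be a sequence of $r\geq 2$ distinct vectors in $\ZZ^n$, and let $H=\langle\ab\rangle$ be the affine semigroup they generate. We call $H$ {\em positive} if $0$ is its only invertible element. For $v\in\ZZ^n$ we write $\ab+v$ for the {\em shifted sequence} $a_1+v,\dots,a_r+v$. If $n=1$ and $0<a_1<\dots<a_r$ is the minimal system of generators, then $H$ is a {\em numerical semigroup} of {\em multiplicity} $a_1$ and {\em width} $w=a_r-a_1$. No condition is imposed on the greatest common divisor of the generators.

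Suppose that $H$ is positive and minimally generated by $\ab$. Fix a field $K$, set $S=K[x_1,\dots,x_r]$, and let $I_H$ be the kernel of the map $S\to K[H]$, $x_i\mapsto t^{a_i}$. The tangent cone of $K[H]$ at $\mm=(t^{a_1},\dots,t^{a_r})$ is $\gr_\mm K[H]\cong S/I_H^*$, where $I_H^*$ is generated by the forms of lowest degree of the elements of $I_H$. A subset of $I_H$ whose lowest forms generate $I_H^*$ is a {\em standard basis}. The homogenization $\Ihom\subset S[x_0]$ of $I_H$ defines the projective closure. All three ideals are $H$-graded, with $\deg x_i=a_i$ and $\deg x_0=0$. We denote their Betti numbers in degree $h\in H$ by $\beta_{i,h}$, and their minimal number of generators by $\mu$. In general $I_H^*$ and $\Ihom$ have larger Betti numbers than $I_H$.

Vu \cite{Vu} showed that the Betti numbers of shifted numerical semigroups are eventually periodic, and that they eventually agree with those of the projective closure. From his description of the defining equations, Herzog and Stamate deduced the following.

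\begin{Theorem}{\em (Herzog and Stamate, \cite[Theorem 1.4]{HS})}
\label{thm:HS}
Let $\ab$ minimally generate a numerical semigroup, and set $H_k=\langle \ab+k\rangle$. For $k\gg 0$ some standard basis generates $I_{H_k}$ minimally, the ideals $I_{H_k}$ and $I_{H_k}^*$ have the same Betti numbers, and $\gr_\mm K[H_k]$ is Cohen--Macaulay.
\end{Theorem}

Later work has lowered the required shift. Jafari and Zarzuela \cite[Theorem 6.3]{JZ} improved the bound that comes from \cite{Vu}, and Stamate \cite{St} treated three generators. The results of Conaway et al.\ \cite[Theorem 3.4]{Con} and of O'Neill and Pelayo \cite[Theorem 3.3]{OP}, combined with \cite{JZ}, give the conclusion of Theorem~\ref{thm:HS} for every numerical semigroup with $a_1>w^2$. In higher dimension, Saha, Sengupta and Srivastava \cite{SSS} study Betti numbers under liftings of simplicial semigroups, and Lin and Shen \cite{LS} compare $I_H$ with $\Ihom$ for certain Cohen--Macaulay simplicial semigroups. We know of no earlier extension of Theorem~\ref{thm:HS} to shifted affine semigroups.

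The proof in \cite{HS} passes to the Artinian ring $K[H]/(t^{a_1})$, which turns out to be standard graded. This route is closed in higher dimension. Already the shifts of the unit square give rings that are not Cohen--Macaulay and have arbitrarily many equations, see Section~\ref{sec:examples}. We show that the equality of the Betti numbers persists nevertheless, without any hypothesis on the semigroup or on the direction of the shift.

Two invariants enter the statement. Let $P$ be the convex hull of $\ab$. By $\vol(\ab)$ we mean the normalized volume of $P$ with respect to the lattice generated by the differences $a_i-a_j$. It does not change under shifts. The {\em relative distance} of $\ab$ from the origin is
\[
\delta(\ab)=\inf\{\lambda\geq 0 : \lambda P\cap(\lambda+1)P\neq\emptyset\},
\]
where $\inf\emptyset=\infty$. It is at least $\dist(0,P)/\diam(P)$. For a numerical semigroup one has $\delta(\ab)=a_1/w$ and $\vol(\ab)\leq w$.

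\medskip
\noindent
{\bf Theorem~\ref{thm:main}.}
{\it Let $d=\dim P$ and assume that $\delta(\ab)\geq 6(d+1)^2\vol(\ab)$. Then $H=\langle\ab\rangle$ is positive and minimally generated by $\ab$, the ideal $I_H$ is minimally generated by a standard basis, and
\[
\beta_{i,h}(I_H)=\beta_{i,h}(I_H^*)=\beta_{i,h}(\Ihom)\quad\text{for all $i$ and all $h\in H$.}
\]}

In particular, for any $\ab$ these conclusions hold for all but finitely many of the shifts $\ab+v$ (Corollary~\ref{cor:shift}). The linear dependence on the volume is necessary: for every $d\geq1$ and $V\geq5$ the conclusion fails for some $\ab$ with $\vol(\ab)=V$ and $\delta(\ab)\geq V-3$. We do not know the best factor in place of $6(d+1)^2$. Proposition~\ref{prop:pyramid} shows that the factor $1$ would give, up to an additive constant, the conjecture that homogeneous toric ideals are generated in degree at most their volume.

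For numerical semigroups we obtain the exact bounds in Section~\ref{sec:numerical}. By Theorem~\ref{thm:numerical}, the tangent cone is Cohen--Macaulay if $a_1\geq(w-1)(w-r)-1$, and it has the Betti numbers of $K[H]$ if $a_1\geq(w-1)(w-r+1)$. The second bound drops by one when $r=4$ or $(r,w)=(5,6)$. With this correction both bounds are best possible for all $r\geq 3$ and all $w$ for which they are not automatically satisfied.

Section~\ref{sec:examples} contains three families of examples. They show that the volume cannot be replaced by a smaller order of growth, that the Betti numbers of the shifts are unbounded in dimension two, and that the required shift is not bounded by the regularity of the homogeneous relations.

\section{Affine semigroups of bounded volume}
\label{sec:affine}

We set $c_i=(a_i,1)\in\ZZ^{n+1}$. Let $\Lambda$, $L$ and $C$ be the semigroup, the group and the real cone generated by $c_1,\dots,c_r$. The {\em degree} of a point of $\RR^{n+1}$ is its last coordinate. Thus $(h,\ell)\in\Lambda$ if and only if $h$ has a {\em factorization of length} $\ell$, that is, an expression as a sum of $\ell$ of the $a_i$. For $F\subset[r]=\{1,\dots,r\}$ we put $a_F=\sum_{i\in F}a_i$ and $c_F=\sum_{i\in F}c_i$. Throughout this section $d=\dim P$ and $V=\vol(\ab)$.

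After division by $j$, the definition of the relative distance gives
\begin{equation}
\label{eq:delta}
(g,\lambda),\ (g,\lambda+j)\in C\ \text{ and }\ j>0\quad\Longrightarrow\quad\lambda\geq j\,\delta(\ab).
\end{equation}
If $\delta(\ab)>1$, it follows that neither $0$ nor any $a_i$ is a sum of two or more generators. Then $H$ is positive and minimally generated by $\ab$.

Assume that $H$ is positive and minimally generated by $\ab$. We write $\ord(h)$ for the greatest length of a factorization of $h$. For a fixed $h\in H$ and $\ell\in\ZZ$ consider the simplicial complex
\[
\Delta_\ell=\{F\subset[r] : (h,\ell)-c_F\in\Lambda\}.
\]
Its faces are the sets of generators that occur together in a factorization of $h$ of length $\ell$. The symbols $\Delta_{>\ell}$, $\Delta_{\leq\ell}$, and so on, denote the corresponding unions. The union $\Delta$ of all $\Delta_\ell$ is the squarefree divisor complex of $h$, and $\beta_{i,h}(I_H)=\dim\Hred_i(\Delta)$ by \cite[Proposition 1.1]{BH}. Here homology has coefficients in $K$, and the complex without faces has zero homology. These complexes are also the main tool in \cite{Vu}. We set
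\[
\Sigma_\ell=\Delta_{\leq\ell}\cap\Delta_{>\ell}.
\]

Our first lemma translates the comparison of Betti numbers into topology.

\begin{Lemma}
\label{lemma:crit}
Let $h\in H$.
\begin{enumerate}
\item[{\em (a)}] If for every $\ell$ the map $\Hred_*(\Sigma_\ell)\to\Hred_*(\Delta_{>\ell})$ is zero, then $\beta_{i,h}(I_H^*)=\beta_{i,h}(I_H)$ for all $i$. If this holds for all $h$, then $I_H$ is minimally generated by a standard basis.
\item[{\em (b)}] If for every $\ell$ the map $\Hred_*(\Sigma_\ell)\to\Hred_*(\Delta_{\leq\ell})$ is zero, then $\beta_{i,h}(\Ihom)=\beta_{i,h}(I_H)$ for all $i$.
\item[{\em (c)}] If two connected components of some $\Delta_{>\ell}$ lie in the same component of $\Delta$, then $\mu(I_H^*)>\mu(I_H)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The part of degree $h$ of the Koszul complex of $K[H]$ with respect to $x_1,\dots,x_r$ has the basis $t^{h-a_F}e_F$, $F\in\Delta$. Up to a shift it is the augmented chain complex of $\Delta$. Now $F\in\Delta_{\geq\ell}$ if and only if $\ord(h-a_F)\geq \ell-|F|$. Hence the chain complex of the pair $(\Delta_{\geq\ell},\Delta_{>\ell})$ is the part of degree $(h,\ell)$ of the Koszul complex of $\gr_\mm K[H]$.

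Let $k_{i,\ell}$ be the dimension of the kernel of $\Hred_i(\Delta_{>\ell})\to\Hred_i(\Delta_{\geq\ell})$. The long exact sequence of the pair yields
\[
\dim \mathrm{H}_i(\Delta_{\geq\ell},\Delta_{>\ell})=\dim\Hred_i(\Delta_{\geq\ell})-\dim\Hred_i(\Delta_{>\ell})+k_{i,\ell}+k_{i-1,\ell}.
\]
Summing over $\ell$ we get
\begin{equation}
\label{eq:defect}
\beta_{i,h}(I_H^*)=\beta_{i,h}(I_H)+\sum_\ell(k_{i,\ell}+k_{i-1,\ell}).
\end{equation}
In the situation of (c) some $k_{0,\ell}$ is positive, so (c) follows from \eqref{eq:defect}.

In the situation of (a), the Mayer--Vietoris sequence of $\Delta=\Delta_{\leq\ell}\cup\Delta_{>\ell}$ shows that $\Hred_*(\Delta_{>\ell})\to\Hred_*(\Delta)$ is injective. Therefore all $k_{i,\ell}$ vanish, and the Betti numbers in degree $h$ agree. Suppose that they agree for all $h$. Choose $H$-homogeneous elements of $I_H$ whose lowest forms generate $I_H^*$ minimally. They generate $I_H$, because the $H$-graded components of $S$ have finite dimension, and their number is $\mu(I_H^*)=\mu(I_H)$.

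For (b), note that $S[x_0]/\Ihom$ is the semigroup ring of $\langle c_1,\dots,c_r,(0,1)\rangle$. Its quotient by the regular element $x_0$ has a basis indexed by the pairs $(g,\ell)$, where $g\in H$ and $\ell$ is the least length of a factorization of $g$. The Koszul complex of this quotient in degree $(h,\ell)$ is the chain complex of $(\Delta_{\leq\ell},\Delta_{<\ell})$. Now argue as before with the order of the lengths reversed.
\end{proof}

Next we show that an element of $\Lambda$ which is divisible by a large multiple of $c_m$ in the cone $C$ is divisible by $c_m$ in $\Lambda$. We use three standard facts. Recall that a $d$-simplex with vertices in $\ab$ has as its normalized volume the index in $L$ of the group generated by the corresponding $c_i$.

\begin{enumerate}
\item[(F1)] $r\leq V+d$. Indeed, $P$ has a triangulation that uses all the $a_i$, and it has at least $r-d$ maximal simplices.
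\item[(F2)] At most $\binom{k+d+1}{d+1}V$ points of $L\cap C$ have degree $\leq k$. Indeed, fix a triangulation of $P$ with vertices in $\ab$. A point of $L$ in the cone over a maximal simplex $\tau$ is the sum of one of the $\vol(\tau)$ points of $L$ in the half-open parallelepiped of $\tau$ and an $\NN$-combination of its $d+1$ generators.
\item[(F3)] Let $z\in\RR^r$ be a linear relation among the $c_i$, and let $q$ be the dimension of the space of relations with support in that of $z$. Then $z=\sum_{k=1}^q\lambda_kz_k$, where $\lambda_k\geq0$, the $z_k$ are integer relations with entries of absolute value at most $V$, and each nonzero entry of $z_k$ has the sign of the corresponding entry of $z$. This is the conformal decomposition into circuits combined with Cramer's rule, see \cite[Chapter 4]{StuBook}.
\end{enumerate}

The proof of the next lemma draws on ideas from integer programming. The first case is the circuit argument of Cook, Gerards, Schrijver and Tardos \cite{CGST}, which was applied to sumsets in \cite{GSW}. The second case combines the minimal supports of Eisenbrand and Shmonin \cite{ES} with a pigeonhole argument in the spirit of \cite{EW}.

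\begin{Lemma}
\label{lemma:divide}
Let $B=5(d+1)V$, $N=6(d+1)V$ and $p\in\Lambda$.
\begin{enumerate}
\item[{\em (a)}] If $p-Bc_m\in C$, then $p-c_m\in\Lambda$.
\item[{\em (b)}] If $U\subset[r]$ and $p-Nc_m\in C$ for all $m\in U$, then $p-c_U\in\Lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $p=\sum_{i\in X}\gamma_ic_i$ with positive integers $\gamma_i$ and with $s=|X|$ as small as possible. We may assume that $m\notin X$. By Carath\'eodory's theorem
\[
p=Bc_m+\sum_{j\in J}\nu_jc_j,
\]
where the $\nu_j$ are positive real numbers and the $c_j$, $j\in J$, are linearly independent. In particular $|J|\leq d+1$. We view $\gamma$ and $\nu$ as vectors in $\RR^r$.

First let $s<5(d+1)$. The relation $z=Be_m+\nu-\gamma$ is supported on $X\cup J\cup\{m\}$, and the relations supported on this set form a space of dimension at most $s+1\leq5(d+1)$. Decompose $z$ as in (F3). The $m$th entry of $z$ is at least $B$, so for some $k$ the $m$th entry of $\lambda_kz_k$ is at least $V$. Then $\lambda_k\geq1$, and the $m$th entry of $z_k$ is positive. Every negative entry of $z_k$ is at least the corresponding entry of $z$, and $z\geq-\gamma$. Hence $\gamma+z_k\in\NN^r$ represents $p$ and involves $c_m$.

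Now let $s\geq5(d+1)$. The vectors $c_E$ with $E\subset X$ are pairwise distinct. Otherwise $c_E=c_{E'}$ for two disjoint nonempty subsets of $X$, and trading $\min_{i\in E}\gamma_i$ copies of $c_E$ for copies of $c_{E'}$ would decrease $s$. For an integer $0\leq k<B$ and $E\subset X$ set
\[
y(k,E)=c_X+c_E+\sum_{i\in X}\lfloor k\gamma_i/B\rfloor c_i-\sum_{j\in J}\lfloor k\nu_j/B\rfloor c_j-kc_m\in L.
\]
Comparing the two expressions for $p$, and writing $\{\cdot\}$ for the fractional part, we find
\[
y(k,E)=c_E+\sum_{i\in X}\bigl(1-\{k\gamma_i/B\}\bigr)c_i+\sum_{j\in J}\{k\nu_j/B\}c_j.
\]
So $y(k,E)$ lies in $L\cap C$ and has degree at most $2s+d$. By (F2) it takes at most $\binom{2s+2e}{e}V$ values, where $e=d+1$. The binomial theorem gives $\binom{2s+2e}{e}(1/12)^e(11/12)^{2s+e}\leq1$. Since $s\geq5e$ and $144\cdot72^5<11\cdot121^5$, it follows that
\[
2^{-s}\binom{2s+2e}{e}\leq\Bigl(\frac{144}{11}\Bigr)^e\Bigl(\frac{72}{121}\Bigr)^s<1.
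\]
There are $2^sB>2^sV$ pairs $(k,E)$, so $y(k,E)=y(k',E')$ for two different pairs. The $c_E$ being distinct, we have $k\neq k'$, say $k<k'$.

For $i\in X$ put $\alpha_i=\lfloor k\gamma_i/B\rfloor+|E\cap\{i\}|$, and define $\alpha_i'$ likewise from $(k',E')$. Both numbers lie between $0$ and $\gamma_i$, because $k,k'<B$. Adding $y(k,E)-y(k',E')=0$ to $p$ we obtain
\[
p=\sum_{i\in X}(\gamma_i+\alpha_i-\alpha'_i)c_i+\sum_{j\in J}\bigl(\lfloor k'\nu_j/B\rfloor-\lfloor k\nu_j/B\rfloor\bigr)c_j+(k'-k)c_m.
\]
All coefficients are nonnegative integers and the last one is positive, so $p-c_m\in\Lambda$.

(b) Let $W\subset U$ and $m\in U\setminus W$. By (F1) we have $|W|+B\leq V+d-1+B\leq N$. Hence
\[
p-c_W-Bc_m=\sum_{i\in W}\frac1N(p-Nc_i)+\frac BN(p-Nc_m)+\Bigl(1-\frac{|W|+B}{N}\Bigr)p
\]
belongs to $C$. By (a), $p-c_W\in\Lambda$ implies $p-c_W-c_m\in\Lambda$. The claim follows by induction on $|W|$.
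\end{proof}

For a numerical semigroup with a large shift, the cone over $\Sigma_\ell$ with apex $1$ is contained in $\Delta_{>\ell}$. In general there is no distinguished generator, and we let the apex depend on the face. The resulting cones are assembled by the classical method of acyclic carriers.

\begin{Proposition}
\label{prop:null}
Assume that $\delta(\ab)\geq6(d+1)^2V$. Then for all $h\in H$ and $\ell\in\ZZ$ the inclusions of $\Sigma_\ell$ in $\Delta_{>\ell}$ and in $\Delta_{\leq\ell}$ induce the zero map on reduced homology.
\end{Proposition}

\begin{proof}
Let $\Omega$ be one of the two larger complexes. For $j\in\ZZ$ put $p_j=(h,\ell+j)$ if $\Omega=\Delta_{>\ell}$, and $p_j=(h,\ell+1-j)$ if $\Omega=\Delta_{\leq\ell}$. In both cases $F\in\Omega$ means that $p_j-c_F\in\Lambda$ for some $j\geq1$. A face $F\in\Sigma_\ell$ also satisfies $p_j-c_F\in\Lambda$ for some $j\leq0$. Since $C$ is convex, this gives
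\[
p_0-c_F\in C\quad\text{for all }F\in\Sigma_\ell.
\]
For $F\in\Sigma_\ell$ let $j(F)$ be the least $j\geq1$ with $p_j-c_F\in\Lambda$. With $N=6(d+1)V$ we define
\[
U(F)=\{m\in[r] : p_{j(F)}-c_F-j(F)Nc_m\in C\}.
\]
These sets have three properties. In their proofs we write $j=j(F)$.

\smallskip
(i) {\em $U(F)$ is not empty.} The points $p_0-c_F$ and $p_j-c_F$ of $C$ differ only in their degrees, and these differ by $j$. By \eqref{eq:delta} both degrees are at least $j(d+1)N$. Write $p_j-c_F$ as a nonnegative real combination of at most $d+1$ of the $c_m$. The coefficients add up to the degree, so one of them is at least $jN$.

\smallskip
(ii) {\em If $F'\subset F$, then $U(F)\subset U(F')$.} Clearly $j'=j(F')\leq j$. For $m\in U(F)$ the point
\[
p_{j'}-c_F-j'Nc_m=\Bigl(1-\frac{j'}{j}\Bigr)(p_0-c_F)+\frac{j'}{j}(p_j-c_F-jNc_m)
\]
lies in $C$. Adding $c_{F\setminus F'}$ shows that $m\in U(F')$.

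\smallskip
(iii) {\em $F\cup U(F)\in\Omega$.} Apply Lemma~\ref{lemma:divide}(b) to $p_j-c_F$ and the set $U(F)\setminus F$.

\smallskip
For $F\in\Sigma_\ell$ let $\Phi(F)$ be the simplicial complex generated by the sets $F'\cup U(F')$ with $F'\subset F$. It contains $F$ and grows with $F$. By (iii) it is a subcomplex of $\Omega$. By (i) and (ii) it is a cone, any element of $U(F)$ being an apex. In particular its reduced homology vanishes.

Starting with $F=\emptyset$, we construct by induction on $|F|$ chains $\sigma(F)$ in the augmented chain complex of $\Phi(F)$ such that
\[
\partial\sigma(F)=F-\sigma(\partial F),
\]
where $\sigma$ is extended linearly. This is possible because the right hand side is, by induction, a cycle of $\Phi(F)$. Every cycle $z$ of $\Sigma_\ell$ now satisfies $z=\partial\sigma(z)$ in $\Omega$.
\end{proof}

We have now everything that is needed for the main result.

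\begin{Theorem}
\label{thm:main}
Let $d=\dim P$ and assume that $\delta(\ab)\geq 6(d+1)^2\vol(\ab)$. Then $H=\langle\ab\rangle$ is positive and minimally generated by $\ab$, the ideal $I_H$ is minimally generated by a standard basis, and
\[
\beta_{i,h}(I_H)=\beta_{i,h}(I_H^*)=\beta_{i,h}(\Ihom)\quad\text{for all $i$ and all $h\in H$.}
\]
\end{Theorem}

\begin{proof}
The first assertion was noted after \eqref{eq:delta}. The others follow from Proposition~\ref{prop:null} and Lemma~\ref{lemma:crit}(a),(b).
\end{proof}

\begin{Corollary}
\label{cor:shift}
Let $\ab$ be arbitrary and fix a norm on $\RR^n$. The conclusions of Theorem~\ref{thm:main} hold for $H=\langle\ab+v\rangle$ whenever
\[
\dist(-v,P)\geq6(d+1)^2\vol(\ab)\diam(P).
\]
In particular they hold for all but finitely many $v\in\ZZ^n$.
\end{Corollary}

\begin{proof}
If $\lambda x=(\lambda+1)y$ with $x,y\in P+v$, then $y=\lambda(x-y)$. Hence $\delta(\ab+v)\geq\dist(-v,P)/\diam(P)$. The dimension and the volume do not depend on $v$.
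\end{proof}

The next statement takes the place of the Cohen--Macaulay property in Theorem~\ref{thm:HS}, and it reduces to that property in dimension one.

\begin{Corollary}
\label{cor:depth}
Under the hypothesis of Theorem~\ref{thm:main} one has
\[
\depth\gr_\mm K[H]=\depth K[H]=\depth S[x_0]/\Ihom-1.
\]
If one of these three rings is Cohen--Macaulay, Gorenstein or a complete intersection, then so are the other two.
\end{Corollary}

\begin{proof}
The three ideals have the same height and the same Betti numbers. Now use the Auslander--Buchsbaum formula.
\end{proof}

Finally, only finitely many exceptions remain once the volume is bounded.

\begin{Corollary}
\label{cor:finite}
Fix $d$ and $w$, and consider the positive affine semigroups $H\subset\ZZ^d$ whose minimal generators span a $d$-polytope of Euclidean volume at most $w$. Up to the action of $\GL_d(\ZZ)$, only finitely many of them have the property that $I_H$ and $I_H^*$ have different Betti numbers.
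\end{Corollary}

\begin{proof}
By \cite[Theorem 2]{LZ} there are only finitely many lattice $d$-polytopes of volume at most $w$, up to $\GL_d(\ZZ)$ and lattice translations. Each contains finitely many sets of lattice points, and Corollary~\ref{cor:shift} applies to each of these sets.
\end{proof}

\section{Optimal bounds for numerical semigroups}
\label{sec:numerical}

In this section $H$ is a numerical semigroup minimally generated by $a_1<\dots<a_r$, where $r\geq3$. The generators are pairwise incongruent modulo $a_1$, so $a_1\geq r$. We set
\[
w=a_r-a_1,\qquad s=w-r+2,\qquad b_i=a_i-a_1,\qquad\Gamma=\langle b_2,\dots,b_r\rangle.
\]
For $g\in\Gamma$ let $\lambda(g)$ be the least number of terms in an expression of $g$ as a sum of elements of $\{b_2,\dots,b_r\}$. The number
\[
D=\max\{\lambda(g)w-g : g\in\Gamma\}
\]
is the same for all shifts of $\ab$. We call $\ab$ {\em extremal} if $(b_1,\dots,b_r)=(0,1,s+1,s+2,\dots,w)$.

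We begin by bounding $D$. The argument with partial sums is familiar from regularity bounds for monomial curves, compare \cite{Ni}.

\begin{Lemma}
\label{lemma:D}
For all $g\in\Gamma$ one has $\lambda(g)w-g\leq(w-1)s$. If $r\geq4$, $s\geq2$ and equality holds, then $\ab$ is extremal and $g=\lambda(g)=s$.
\end{Lemma}

\begin{proof}
The set $Q=\Gamma\setminus(w+\Gamma)$ has at most $w$ elements, and it contains the $r-1$ numbers $0,b_2,\dots,b_{r-1}$. Let $g_0\in Q$. In a shortest expression of $g_0$, the sum of the first $k$ terms belongs to $Q$, and $\lambda$ takes the value $k$ on it. The values $k\geq2$ thus give $\lambda(g_0)-1$ further elements of $Q$. It follows that $\lambda(g_0)\leq s$.

Now write $g=g_0+kw$ with $g_0\in Q$ and $k\geq0$. Since $\lambda(g)\leq\lambda(g_0)+k$ and $g_0\geq\lambda(g_0)$, we get
\[
\lambda(g)w-g\leq\lambda(g_0)w-g_0\leq(w-1)\lambda(g_0)\leq(w-1)s.
\]
Equality forces $g_0=\lambda(g_0)=s$ and $\lambda(g)=s+k$. If $s\geq 2$, then $b_2=1$ and $b_3>s$, so that $\ab$ is extremal. If moreover $r\geq4$ and $k\geq1$, then $g=b_3+b_{r-1}+(k-1)b_r$ has an expression with $k+1<s+k$ terms. Hence $k=0$.
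\end{proof}

Suppose that $h$ has factorizations of length $\ell$ and that none of them involves $a_1$. Then $g=h-\ell a_1$ belongs to $\Gamma$ and $\lambda(g)=\ell$. Therefore
\begin{equation}
\label{eq:D}
\ell a_r-h=\lambda(g)w-g\leq D.
\end{equation}
This gives a bound for each individual shifted family. The step that produces $a_1$ in the proof of part (b) sharpens \cite[Theorem 3.4]{Con}.

\begin{Proposition}
\label{prop:individual}
{\em (a)} If $a_r+w>D$, then $x_1$ is regular on $\gr_\mm K[H]$, and this ring is Cohen--Macaulay.

{\em (b)} If $a_r>D$, then $\beta_i(I_H^*)=\beta_i(I_H)$ for all $i$.
\end{Proposition}

\begin{proof}
(a) Otherwise there is $h\in H$ with $\ell=\ord(h+a_1)\geq\ord(h)+2$. No factorization of $h+a_1$ of length $\ell$ involves $a_1$, and $h\leq(\ell-2)a_r$. By \eqref{eq:D} we get $D\geq\ell a_r-h-a_1\geq a_r+w$, a contradiction.

(b) Let $h\in H$ and $F\in\Sigma_\ell$ with $1\notin F$. Then $h-a_F$ has a factorization of some length $k>\ell-|F|$, and also a shorter one. The latter gives $ka_r-(h-a_F)\geq a_r>D$. By \eqref{eq:D} some factorization of $h-a_F$ of length $k$ involves $a_1$, so $F\cup\{1\}\in\Delta_{>\ell}$. Thus $\Sigma_\ell$ lies in a cone inside $\Delta_{>\ell}$, and Lemma~\ref{lemma:crit}(a) applies.
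\end{proof}

In some cases one can go one step further.

\begin{Lemma}
\label{lemma:border}
Assume that $r\geq4$, $s\geq3$, $s>(s-2)(r-3)$ and $a_r=(w-1)s$. Then $\beta_i(I_H^*)=\beta_i(I_H)$ for all $i$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:individual}(b) and Lemma~\ref{lemma:D} we may assume that $\ab$ is extremal. We have $a_1=(s-1)w-s>w$, and hence $sa_2=(s-1)a_r$. Let $W=H\setminus(a_1+H)$. We need three observations.

First, $sa_2<(s+1)a_1$ and $b_3>s$. So $sa_2$ and $(s-1)a_r$ are the only factorizations of this element, and it belongs to $W$.

Second, $sa_2+a_i\notin W$ for all $i\geq 2$, because of the identities
\begin{gather*}
(s+1)a_2=sa_1+a_3,\qquad sa_2+a_r=(s-1)a_1+a_3+a_{r-1},\\
a_2+a_i=a_1+a_{i+1}\quad\text{for }3\leq i<r.
\end{gather*}

Third, $f=a_2+(s-2)a_r$ has only one factorization. Indeed, $(s-2)a_r<f<sa_1$, so every factorization has $s-1$ terms $a_i$, and the differences $a_r-a_i$ add up to $w-1$. The possible differences are $w$, $w-1$ and $0,\dots,r-3$. Since $(s-1)(r-3)<s+r-3=w-1$, one term is $a_2$ and the others are $a_r$.

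By Proposition~\ref{prop:individual}(a) the element $x_1$ is regular on $K[H]$ and on $\gr_\mm K[H]$. It suffices to compare the Betti numbers of the two quotients $R$ and $G$ by $x_1$, as modules over $K[x_2,\dots,x_r]$. Both have the basis $t^g$, $g\in W$. The product $x_it^g$ is the same in $R$ and $G$, unless $g+a_i\in W$ and $\ell=\ord(g+a_i)>\ord(g)+1$. In that case $\ell a_r-(g+a_i)\geq a_r=(w-1)s$. By \eqref{eq:D} and Lemma~\ref{lemma:D} this forces $\ell=s$ and $g+a_i=sa_2$, whence $i=r$ and $g=(s-2)a_r$. So $R$ and $G$ differ only in the product $x_rt^{(s-2)a_r}$, which equals $u=t^{sa_2}$ in $R$ and $0$ in $G$.

The element $u$ lies in the socle of both modules, and $R/Ku=G/Ku$. Call this module $M$. By the long exact sequences of Koszul homology, it is enough to show that the two connecting maps
\[
\partial_R,\ \partial_G\colon \mathrm{H}_*(x_2,\dots,x_r;M)\longrightarrow \mathrm{H}_{*-1}(x_2,\dots,x_r;Ku)
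\]
have the same image. The target has the basis $ue_F$, $F\subset\{2,\dots,r\}$. Let $Y$ be the span of the $ue_F$ with $F\subset\{3,\dots,r-1\}$. For such $F$ the boundary of $t^{(s-1)a_2}e_{F\cup\{2\}}$ is $\pm ue_F$ in both Koszul complexes. Hence $Y$ is contained in both images.

Now let $z$ be a Koszul cycle of $M$. For $r\notin F$ let $\xi_F$ be the coefficient of $t^{(s-2)a_r}e_{F\cup\{r\}}$ in $z$. Then $\partial_R[z]-\partial_G[z]=\sum_F\pm\xi_Fue_F$. If $2\in F$, then by the third observation $t^f\neq0$ in $M$, and the coefficient of $t^fe_{(F\cup\{r\})\setminus\{2\}}$ in the boundary of $z$ is $\pm\xi_F$. So $\xi_F=0$ in this case. Thus $\partial_R-\partial_G$ takes its values in $Y$, and the two images coincide.
\end{proof}

We can now give the optimal form of Theorem~\ref{thm:HS}.

\begin{Theorem}
\label{thm:numerical}
Let $H$ be a numerical semigroup with $r\geq3$ minimal generators, multiplicity $a_1$ and width $w$. Set $\epsilon=1$ if $r=4$ or $(r,w)=(5,6)$, and $\epsilon=0$ otherwise.
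\begin{enumerate}
\item[{\em (a)}] If $a_1\geq(w-1)(w-r)-1$, then $\gr_\mm K[H]$ is Cohen--Macaulay.
\item[{\em (b)}] If $a_1\geq(w-1)(w-r+1)-\epsilon$, then $\beta_i(I_H^*)=\beta_i(I_H)$ for all $i$, and $I_H$ is minimally generated by a standard basis.
\end{enumerate}
The hypothesis of {\em (a)} always holds if $w\leq r+1$, and that of {\em (b)} always holds if $w\leq r$. For every other pair $(r,w)$ the respective statement becomes false when its bound is lowered by one.
\end{Theorem}

\begin{proof}
The hypothesis of (a) says that $a_r+w>(w-1)s$, and the inequality $a_1\geq(w-1)(w-r+1)$ says that $a_r>(w-1)s$. Since $a_1\geq r$, the first holds if $w\leq r+1$ and the second if $w\leq r$. Lemma~\ref{lemma:D} and Proposition~\ref{prop:individual} give (a), and they give the equality in (b) unless $\epsilon=1$ and $a_r=(w-1)s$. In that case $s\geq3$. For $r\geq4$ and $s\geq3$ one checks that
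\begin{equation}
\label{eq:eps}
\epsilon=1\quad\Longleftrightarrow\quad s>(s-2)(r-3),
\end{equation}
so Lemma~\ref{lemma:border} applies. The assertion on the standard basis follows as in Lemma~\ref{lemma:crit}(a).

For the sharpness we use extremal sequences. In each case below $a_1>w$, so that $\ab$ is a minimal system of generators.

Let $w\geq r+2$, that is, $s\geq4$, and take $a_1=(w-1)(s-2)-2$. Then
\[
h=(s-2)a_r=(s-1)a_1+s
\]
has order $s-2$, because $h<sa_1$ and $s$ is not a sum of $s-1$ of the $b_i$. But $h+a_1=sa_2$ has order at least $s$. Hence $x_1$ is a zero divisor on $\gr_\mm K[H]$. It is also a parameter, as $x_2,\dots,x_r$ are nilpotent there. So the tangent cone is not Cohen--Macaulay.

Let $w\geq r+1$, that is, $s\geq3$, and take $a_1=(w-1)(s-1)-1-\epsilon$. The element
\[
h=(s+1)a_2=sa_1+a_3
\]
is smaller than $(s+2)a_1$, and the two displayed factorizations are its only ones of length $s+1$. So $\Delta_{>s}$ has the two components $\{2\}$ and $\{1,3\}$. By Lemma~\ref{lemma:crit}(c) it remains to connect them in $\Delta$.

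If $\epsilon=0$, then $h=a_2+(s-1)a_r$, so $\{2,r\}\in\Delta$. This settles $r=3$. For $r\geq4$ we have $s\leq(s-2)(r-3)$ by \eqref{eq:eps}. Therefore $h-a_3-a_r=(s-2)a_r-s$ is a sum of $s-2$ of the consecutive integers $a_3,\dots,a_r$, and $\{3,r\}\in\Delta$.

If $\epsilon=1$, then $h=a_2+a_{r-1}+(s-2)a_r$, which settles $r=4$. For $(r,w)=(5,6)$ we have $H=\langle8,9,12,13,14\rangle$ and $h=9+13+14=8+14+14$, so that $\{2,5\}$ and $\{1,5\}$ belong to $\Delta$.
\end{proof}

\section{Examples}
\label{sec:examples}

The three families below show in which respects Theorem~\ref{thm:main} cannot be improved.

\subsection{\em Shifted pyramids.}
A homogeneous toric ideal with a generator of high degree always produces a counterexample at a large relative distance.

\begin{Proposition}
\label{prop:pyramid}
Let $\bb=b_1,\dots,b_r$ be a sequence in $\ZZ^n$ whose convex hull has dimension $d-1$. Suppose that the toric ideal of $(b_1,1),\dots,(b_r,1)$ has a minimal generator of degree $m\geq5$. Then there is a sequence $\ab$, with convex hull of dimension $d$, such that $\vol(\ab)=\vol(\bb)$, $\delta(\ab)\geq m-3$ and $\mu(I_H^*)>\mu(I_H)$ for $H=\langle\ab\rangle$.
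\end{Proposition}

\begin{proof}
Put $c_k=(b_k,1)$. By \cite[Proposition 1.1]{BH} there is an element $p\in\langle c_1,\dots,c_r\rangle$ of degree $m$ whose squarefree divisor complex is disconnected. Choose vertices $i$ and $j$ in different components, let $q=p-c_i-c_j$, and set
\[
a_0=(-q,\,m-2),\qquad a_k=(c_k-q,\,m-3)\quad\text{for }k=1,\dots,r.
\]
This is a shift of the pyramid $(0,1),(c_1,0),\dots,(c_r,0)$, so it has dimension $d$ and volume $\vol(\bb)$. The last coordinates show that $\delta(\ab)\geq m-3>1$.

Let $h=(p-mq,\,m(m-3))$. Again by the last coordinates, $h$ has no factorization of length greater than $m$, and those of length $m$ do not involve $a_0$. Thus $\Delta_{>m-1}$ is the squarefree divisor complex of $p$. On the other hand $h=a_i+a_j+(m-3)a_0$, so $\{i,j\}\in\Delta$. Now apply Lemma~\ref{lemma:crit}(c).
\end{proof}

Let $V\geq5$. The sequence $0,1,V$ and its iterated pyramids have volume $V$ and the toric ideal $(x_2^V-x_1^{V-1}x_3)$. So for every $d\geq2$ the conclusion of Theorem~\ref{thm:main} fails for some $\ab$ with $\vol(\ab)=V$ and $\delta(\ab)\geq V-3$. For $d=1$ the same is shown by the extremal sequence with $r=3$, $w=V$ and $a_1=V^2-3V+1$.

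It is natural to ask whether $\delta(\ab)\geq\vol(\ab)$ suffices in Theorem~\ref{thm:main}. We have not been able to decide this. By Proposition~\ref{prop:pyramid}, a positive answer would imply that every homogeneous toric ideal of volume $V\geq2$ is generated in degree at most $V+2$. The bound $V$ is conjectured in \cite[Section 4]{Stu}.

\subsection{\em Shifted squares.}
For integers $k\geq l\geq0$ with $k\geq108$ let
\[
H=\langle(k,l),(k+1,l),(k,l+1),(k+1,l+1)\rangle.
\]
We claim that $\mu(I_H)=\mu(I_H^*)=k-l+2$, and that neither $K[H]$ nor its tangent cone is Cohen--Macaulay if $k-l\geq2$. So the boundedness of the Betti numbers in a shifted family, \cite[Corollary 1.6]{HS}, has no analogue in dimension two.

Here $d=V=2$ and $\delta(\ab)\geq k$, so Theorem~\ref{thm:main} applies and it suffices to consider $I_H^*$. The ring $K[\Lambda]=S/(x_1x_4-x_2x_3)$ has a basis indexed by the triples $(x,y,\ell)$ with $0\leq x,y\leq\ell$, where such a triple stands for the element $h=\ell(k,l)+(x,y)$ with length $\ell$. The tangent cone is the quotient of $K[\Lambda]$ by the span of the triples with $\ell<\ord(h)$. This inequality holds if and only if $x\geq k$ and $y\geq l$. The resulting ideal is minimally generated by the $k-l+1$ triples $(k,y,k)$ with $l\leq y\leq k$. Together with the quadric this gives $\mu(I_H^*)=k-l+2$.

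By the Hilbert--Burch theorem, a perfect graded ideal of height two that contains a quadric has at most three generators. This proves the second claim.

\subsection{\em Semigroups with homogeneous relations of bounded regularity.}
The bound in \cite{Vu} involves the Castelnuovo--Mumford regularity of $K[\Lambda]$, whose defining ideal is generated by the homogeneous elements of $I_H$. We show that no function of this regularity can replace the volume in Theorem~\ref{thm:main}.

For $m\geq3$ let $H\subset\NN^2$ be generated by the shifts $y$, $z$ and $u_j$ by $(4m,2m+1)$ of the vectors
\[
(2,2),\qquad(-1,0),\qquad(0,j)\quad\text{for }j\in\{0,2,4,\dots,2m\}\cup\{2m+1\}.
\]
The first coordinates give $\delta(\ab)\geq(4m-1)/3$. We claim that $\mu(I_H^*)>\mu(I_H)$, although $K[\Lambda]$ is Cohen--Macaulay of regularity $4$ for all $m$.

Consider the element
\[
h=4mz=u_{2m+1}+(4m-2)u_0=2z+(2m+1)y+(2m-5)u_0.
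\]
By the first coordinates, $4mz$ is its only factorization of length at least $4m$. A factorization of length $4m-1$ expresses $(0,2m+1)$ through the unshifted vectors. By parity it involves $u_{2m+1}$, so it is the second one displayed. Hence $\Delta_{>4m-2}$ has the two components $\{z\}$ and $\{u_0,u_{2m+1}\}$. The third factorization joins them, and Lemma~\ref{lemma:crit}(c) gives the first claim.

Let $Y$, $Z$ and $U_j$ be the generators of $K[\Lambda]$, and let $T$ be the subring generated by the $U_j$. Its monomials correspond to the pairs $(j,\ell)$ with $j\in\langle2,2m+1\rangle$ and $j\leq\ell(2m+1)$. So $T$ is free over $K[U_0,U_{2m+1}]$, with the basis $(2i,\lceil2i/(2m+1)\rceil)$ for $0\leq i\leq2m$. Thus $T$ is Cohen--Macaulay of regularity $2$. Finally,
\[
K[\Lambda]\cong T[Y,Z]/(YZ^2-U_0^2U_2).
\]
Indeed, the right hand side is generated over $T$ by the monomials $Y^aZ^b$ with $a=0$ or $b\leq1$. These are independent over $T$ in $K[\Lambda]$, since their unshifted first coordinates $2a-b$ are pairwise distinct. Dividing by a regular cubic raises the regularity by $2$, which proves the second claim.

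\end{document}
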